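\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate,hyperref}
\def\on{\operatorname}
\newcommand{\T}{\mathcal{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathscr{G}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Mor}{\on{Mor}}
\newcommand{\Hom}{\on{Hom}}
\newtheorem{introthm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{construction}[lemma]{Construction}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}

\title{Ginzburg algebras of $n$-angulated surfaces and their geometric model via towers and overlaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

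\begin{abstract}
We give short proofs of the two central results of Christ on relative Ginzburg algebras of $n$-angulated surfaces. The first identifies their derived categories with the global sections of a perverse schober. We present the local model of the schober by three matrices and obtain the Ginzburg algebra by cancelling generators. The second describes derived Homs by intersections of curves. We write the derived Hom as a limit over the fiber product of the two curves and evaluate it on each component. For infinite curves the second result needs a boundedness hypothesis, as we show by an example.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $\T$ be the ribbon graph dual to an ideal $n$-angulation of a marked surface $({\bf S},M)$, with punctures and self-folded polygons allowed. In \cite{Chr21}, Christ attaches to $\T$ a relative Ginzburg algebra $\G_\T$ and a perverse schober $\F_\T$. He shows that $\G_\T$-modules are the global sections of $\F_\T$, and that morphisms between the sections attached to curves count intersections. We reprove both results without using any lemma of \cite{Chr21}. Both proofs start by viewing the sections of $\F_\T$ near a vertex as towers.

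\subsection{Relative Ginzburg algebras as global sections}

\begin{introthm}[{\cite[Thm.~1]{Chr21}}]\label{thm1}
For every $n\geq 2$ and every commutative ring $k$, there is an equivalence of $\infty$-categories $\mathcal{H}(\T,\F_\T(k))\simeq \D(\G_\T)$.
\end{introthm}

A section near a vertex is a tower of $k[t]$-modules with a nullhomotopy of $t$ on its top term. Written in terms of the layers of the tower, this consists of three matrices: the differential $B$, the action $T$ of $t$, and the nullhomotopy $H$. Their entries freely generate a dg category. After gluing, $T$ cancels against entries of $H$, and the remaining generators are the arrows of $\G_\T$.

The proof in \cite[\S 3.4]{Chr21} computes the homology of the Ginzburg algebra of a polygon by a nested induction on cycles, and compares it with the schober through several intermediate dg categories. For the gluing it refers to the case $n=3$ in \cite{Chr22}. Our argument never needs the homology of a Ginzburg algebra.

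\subsection{The geometric model}

Let now $n\geq 3$ and let $R$ be an $\mathbb{E}_\infty$-ring spectrum. A matching datum $(\gamma,L)$ consists of a curve and an $R[t]$-module, with $L=\phi^*Q$ for an $R$-module $Q$ if $\gamma$ has an end at a vertex of $\T$. It determines a global section $M_\gamma^L$ of $\F_\T(R)$. Section \ref{sec:curves} recalls these notions and the three kinds of intersections.

\begin{introthm}[{\cite[Thms.~5.4, 5.5]{Chr21}}]\label{thm2}
Let $(\gamma,L)$ and $(\gamma',L')$ be matching data of ranks $a,a'$ with $\gamma,\gamma'$ pure. Put $W=\Mor(L,L')$, $V=\Mor_R(Q,Q')$ and
\[
N=W^{\oplus\, i^{\on{bdry}}(\gamma,\gamma')+aa'\,i^{\on{cr}}(\gamma,\gamma')}\oplus W[-1]^{\oplus\, aa'\,i^{\on{cr}}(\gamma',\gamma)}\oplus\bigoplus_{x\in i^{\on{sg}}(\gamma,\gamma')}V[\deg x]\,.
\]
\begin{enumerate}[(1)]
\item Suppose that $\gamma\neq\gamma'$ have finitely many intersections and no common infinite end. If $\gamma'$ is infinite, suppose also that the stretches which it shares with $\gamma$ have bounded length. Then $\Mor(M_\gamma^L,M_{\gamma'}^{L'})\simeq N$.
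\item Suppose that $\gamma=\gamma'$ is finite, and count in $N$ only intersections of distinct branches. Then $\Mor(M_\gamma^L,M_{\gamma}^{L'})\simeq N\oplus\Delta$, where $\Delta$ is as follows.
\begin{itemize}
\item If $\gamma$ is open with $0$, $1$ or $2$ ends at vertices, then $\Delta$ is $W$, $V$ or $V\oplus V[-n]$, respectively.
\item If $\gamma$ is closed, $R=k$ is a field, the two data agree, $H_0\on{End}(L)=k$ and the monodromy is one Jordan block, then $\Delta=(W\oplus W[-1])^{\oplus a}$.
\end{itemize}
\end{enumerate}
\end{introthm}

Our statement differs from that of \cite{Chr21} only for infinite curves. Finiteness of the intersection numbers is implicit there, and we also treat infinite intersection numbers in Section \ref{sec:infinite}. The boundedness hypothesis does not appear in \cite{Chr21}, but \emph{the formula is false without it}, see Example \ref{ex:counter}. It holds automatically if $\gamma$ is finite and open, which is the case needed for the application to laminations in \cite{Chr21}.

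The proof treats the two curves symmetrically. The morphism object is a limit over their fiber product, so its splitting into components is formal. Apart from the diagonal, each component is a point or an interval, and the contribution of an interval depends only on its two ends. This one computation replaces the tables, the separate constructions for each kind of intersection, and the additional argument for closed curves in \cite[\S\S 5.1--5.3]{Chr21}.

\subsection{Remarks on related work}

The statements and the objects they concern are due to Christ, and gluing by homotopy pushouts is the method of \cite{Chr22}. Theorem \ref{thm1} is extended to mixed-angulations in \cite{CHQ24}, starting from Christ's description of the $n$-gon. Intersection formulas for other schobers appear in \cite{CHQ23,CC26}.

The description of the local model by towers is the relative Waldhausen construction of \cite{DKSS}. With $T$ replaced by the identity, our matrix equations resemble those of the internal algebra of a $1$-handle in Legendrian contact homology \cite{EN15,EL19,Kar18}. Cancelling generators of semifree dg categories is a standard technique, used for instance in \cite{KL21}.

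Sorting morphisms by maximal common subwords goes back to Crawley-Boevey and Krause \cite{CB89,Kra91}. It appears for gentle algebras in \cite{ALP16,OPS18} and also underlies Christ's proof of Theorem \ref{thm2}. We organize it by the fiber product of graphs, as in Stallings' work \cite{Sta83}.

\subsection*{Structure of the paper}

Section \ref{sec:background} collects background. Theorem \ref{thm1} is proved in Section \ref{sec:schober}. Sections \ref{sec:curves} and \ref{sec:homs} are devoted to Theorem \ref{thm2} and do not depend on Theorem \ref{thm1}.

\subsection*{Notation and conventions}

Gradings are homological and modules are right modules. We write $R[t]$ for the free associative $R$-algebra on a generator of degree $n-2$, and $\N=\on{RMod}_{R[t]}$. The functor $\phi^*\colon\on{RMod}_R\to\N$ is restriction along $t\mapsto 0$. Its right adjoint is $\phi_*$, and $\Theta=\on{fib}(\phi^*\phi_*\to\on{id})$ is the cotwist. The involution $\sigma$ of $\N$ is restriction along $t\mapsto(-1)^nt$.

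\section{Background}\label{sec:background}

\subsection{Limits over graphs}

A graph $I$ consists of vertices and of halfedges attached to them, with an involution on the halfedges. The orbits are the edges, and the fixed points are the external edges. The category $\on{Exit}(I)$ has the vertices and edges as objects, and one morphism $h\colon v\to e_h$ for each halfedge $h$ at $v$. No two of these morphisms compose. A diagram $D$ on $\on{Exit}(I)$ is therefore just a family of objects and morphisms, and
\begin{equation}\label{eq:lim}
\lim D\simeq \prod_v D(v)\times_{\prod_h D(e_h)}\prod_e D(e)\,.
\end{equation}

\subsection{Twisted complexes and nullhomotopies}

We write $\on{Tw}\mathcal{A}$ for the dg category of one-sided twisted complexes $(\bigoplus_i x_i[s_i],B)$ over a $k$-linear dg category $\mathcal{A}$. Morphisms are matrices, multiplied without signs. A morphism $f$ from $(\bigoplus_j x_j[s_j],B)$ to $(\bigoplus_i x'_i[s'_i],B')$ has the differential
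\[
(\partial f)_{ij}=(-1)^{s'_i}df_{ij}+(B'f-(-1)^{|f|}fB)_{ij}\,,
\]
and $B$ satisfies $(-1)^{s_i}dB_{ij}+(B^2)_{ij}=0$. In this convention the canonical isomorphism $\on{End}(x)\cong\on{End}(x[s])$ is $f\mapsto(-1)^{s|f|}f$. We use three standard facts.
\begin{enumerate}[(D1)]
\item Let $\mathcal{B}\to\on{Tw}\mathcal{A}$ be a dg functor which is a quasi-isomorphism on morphism complexes and whose image generates under shifts and cones. Then restriction is an equivalence $\D(\mathcal{A})\simeq\D(\mathcal{B})$ \cite{Kel94}.
\item In the quasi-equivalence model structure \cite{Tab05}, semifree extensions are cofibrations. Freely adjoining a pair of morphisms $u,du$ is a quasi-equivalence.
\item The assignment $\mathcal{A}\mapsto\D(\mathcal{A})$, with the restriction functors, takes homotopy colimits to limits of $\infty$-categories, see \cite{Toe07} and \cite[\S 2.5]{Chr22}.
\end{enumerate}

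\begin{lemma}\label{lem:cell}
Suppose that the morphism complexes of $\mathcal{A}$ are bounded below complexes of free $k$-modules. Let $T$ be a closed endomorphism of degree $n-2$ of $P\in\on{Tw}\mathcal{A}$. Form $\mathcal{A}\langle H\rangle$ by freely adjoining the entries of an endomorphism $H$ of $P$ with $\partial H=T$. Then
\[
\D(\mathcal{A}\langle H\rangle)\simeq\D(\mathcal{A})\times_{\D(k[t])}\D(k)\,,
\]
where the pullback is formed along $X\mapsto(\Hom(P,X),T)$ and $\phi^*$. The first projection is restriction.
\end{lemma}

\begin{proof}
Let $\mathcal{A}^+\subset\on{Tw}\mathcal{A}$ consist of $P$ and the objects of $\mathcal{A}$. An endomorphism of $P$ is the same as its matrix. Hence $\mathcal{A}\langle H\rangle^+$ is the pushout $\mathcal{A}^+\langle h\rangle$ of
\[
\mathcal{A}^+\xleftarrow{\ T\,\mapsfrom\, t\ }k[t]\longrightarrow k\langle t,h\rangle\,,\qquad dh=t\,.
\]
To see that it is a homotopy pushout, choose a cofibrant replacement $\mathcal{Q}\to\mathcal{A}^+$ under $k[t]$ with the same objects. Filter the morphism complexes of $\mathcal{Q}\langle h\rangle$ and $\mathcal{A}^+\langle h\rangle$ by the number of letters $h$. The graded pieces are tensor products of morphism complexes of $\mathcal{Q}$ and $\mathcal{A}^+$, which are K-flat. So $\mathcal{Q}\langle h\rangle\to\mathcal{A}^+\langle h\rangle$ is a quasi-equivalence. Now apply (D1), (D3) and the quasi-isomorphism $k\langle t,h\rangle\to k$.
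\end{proof}

\section{The perverse schober and the Ginzburg algebra}\label{sec:schober}

\subsection{Definitions}

Number the halfedges at each vertex of $\T$ counterclockwise by $1,\dots,n$, and read these numbers modulo $n$. We regard $\G_\T$ as a dg category whose objects are the edges of $\T$.

\begin{definition}
The dg category $\G_\T$ is freely generated by the following morphisms.
\begin{itemize}
\item For each vertex and all integers $i<j<i+n$, a morphism $a_{ij}=a_{i+n,j+n}$ of degree $j-i-1$ from the edge of the $j$-th halfedge to that of the $i$-th, with
\begin{equation}\label{eq:da}
da_{ij}=\sum_{i<m<j}(-1)^{m-i-1}a_{im}a_{mj}\,.
\end{equation}
\item For each internal edge $e=\{h,h'\}$, a loop $l_e$ of degree $n-1$ with $dl_e=\omega_h-(-1)^n\omega_{h'}$. Here, if $h$ is the $i$-th halfedge at its vertex,
\[
\omega_h=\sum_{i<m<i+n}(-1)^{m-i-1}a_{im}a_{m,i+n}\,.
\]
\end{itemize}
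\end{definition}

This is the definition of \cite[\S 3.3]{Chr21}, with the arrows reindexed and $l_e$ multiplied by $(-1)^{n-1}$.

\begin{definition}
Let $[n]=\{1<\dots<n\}$ and $\mathcal{V}^n=\on{Fun}([n]^{\on{op}},\N)\times_{\N}\on{RMod}_R$. An object of $\mathcal{V}^n$ is an $R$-module $Q$ together with a tower
\[
\phi^*Q=Y_n\to Y_{n-1}\to\dots\to Y_1\to Y_0=0\,.
\]
Define $\varrho_i\colon\mathcal{V}^n\to\N$ by $\varrho_i(Q,Y)=\on{fib}(Y_i\to Y_{i-1})[i-1]$.

The diagram $\F=\F_\T(R)$ on $\on{Exit}(\T)$ assigns $\mathcal{V}^n$ to each vertex, $\N$ to each edge and $\varrho_i$ to each $i$-th halfedge, with one modification. If the two halfedges of an internal edge have numbers of equal parity, then one of the two functors is composed with $\sigma$. We put $\mathcal{H}(\T,\F)=\lim\F$.
\end{definition}

This is the schober of \cite[\S\S 3.2, 3.3]{Chr21}, where $Y_i$ is called $b_{n-i}$.

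\subsection{A presentation of the local model}

Let $R=k$. Take objects $x_1,\dots,x_n$ and put $P=\bigoplus_i x_i[i-1]$. Consider three $n\times n$ matrices of free generators $x_j\to x_i$:
\begin{itemize}
\item a strictly upper triangular matrix $B$,
\item an upper triangular matrix $T$,
\item a full matrix $H$.
\end{itemize}
Grade the entries so that $B,T,H$ are endomorphisms of $P$ of degrees $-1$, $n-2$, $n-1$. Define $d$ by requiring that $(P,B)$ be a twisted complex, $\partial T=0$ and $\partial H=T$. Let $\mathcal{E}$ be the dg category generated by the entries of $B$ and $T$, and let $\mathcal{P}=\mathcal{E}\langle H\rangle$.

Both are semifree: list the entries of $B$, then of $T$, then of $H$, each by increasing $j-i$. The $T_{ii}$ are closed and may be listed first. The generators of $\mathcal{E}$ have non-negative degrees.

Let $P_m\subset P$ be the twisted subcomplex on $x_1,\dots,x_m$. It is preserved by $T$. An $\mathcal{E}$-module $X$ thus yields a tower of $k[t]$-modules $Y_m=\Hom(P_m,X)$.

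\begin{lemma}\label{lem:tower}
The functor $X\mapsto Y$ is an equivalence $\D(\mathcal{E})\simeq\on{Fun}([n]^{\on{op}},\N)$.
\end{lemma}

\begin{proof}
The complex $\Hom(P_m,x_j)$ vanishes for $j>m$ and is a shift of $k[T_{mm}]$ for $j=m$. We claim that $K=\Hom(P_m,x_j)$ is acyclic for $j<m$.

Put $K'=\Hom(P_{m-1},x_j)$ and $z=T_{mm}$. Let $\beta,\tau\colon x_m[m-1]\to P_{m-1}$ be the parts of the $m$-th columns of $B,T$ above the diagonal. Then $\partial\beta=0$ and $\partial\tau=(-1)^nT\beta-\beta z$. A path from $x_m$ to $x_j$ begins with a power of $z$, followed by an entry of $\beta$ or $\tau$. So as a graded module
\[
K=K'\oplus\bigoplus_{r\geq0}\big(K'\beta z^r\oplus K'\tau z^r\big)\,,
\]
and each summand is a shifted copy of $K'$. The differential in $K$ of $w\in K'$ is its differential in $K'$ plus $\pm w\beta$. Let $K_r$ be the sum of $K'$, the $K'\beta z^q$ with $q\leq r$, and the $K'\tau z^q$ with $q<r$. These are subcomplexes exhausting $K$. Up to shift and signs, $K_0$ and each $K_r/K_{r-1}$ is the cone of $\on{id}_{K'}$. This proves the claim.

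Filtering $P_{m'}$ by the $P_j$, we find that $\Hom(P_m,P_{m'})$ is acyclic for $m>m'$. For $m\leq m'$, the $(m,m)$-entry is a quasi-isomorphism from it to $k[T_{mm}]$, and it sends $T^r$ to $T_{mm}^r$. Hence the dg functor $k[t]\otimes[n]\to\on{Tw}\mathcal{E}$ given by $m\mapsto P_m$ and $t\mapsto T$ is a quasi-isomorphism on morphism complexes. Its image generates, since $P_m/P_{m-1}=x_m[m-1]$. We conclude by (D1) and the identification $\D(k[t]\otimes[n])\simeq\on{Fun}([n]^{\on{op}},\N)$ of \cite[1.3.4.25]{HA}.
\end{proof}

\begin{proposition}\label{prop:local}
There is an equivalence $\D(\mathcal{P})\simeq\mathcal{V}^n$ under which $\varrho_i$ is restriction along $k[t]\to\mathcal{P}$, $t\mapsto(-1)^{n(i-1)}T_{ii}$.
\end{proposition}

\begin{proof}
The equivalence follows from Lemmas \ref{lem:cell} and \ref{lem:tower}. The surjection $Y_i\to Y_{i-1}$ has kernel $\Hom(x_i[i-1],X)$, on which $t$ acts by $T_{ii}$. Shifting by $i-1$ gives $X(x_i)$ and multiplies this action by $(-1)^{(i-1)(n-2)}$.
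\end{proof}

\subsection{The proof of Theorem \ref{thm1}}

Take a copy of $\mathcal{P}$ for each vertex, and write $T_h=T_{ii}$ for its $i$-th halfedge $h$. By Proposition \ref{prop:local}, $\F(h)$ is restriction along $t\mapsto\epsilon_hT_h$ for a sign $\epsilon_h$. Let $\{h,h'\}$ be an internal edge whose halfedges have numbers $i,i'$. The modification by $\sigma$ contributes the sign $(-1)^{n(i+i'+1)}$, so
\begin{equation}\label{eq:eps}
\epsilon_h\epsilon_{h'}=(-1)^{n(i+i')}(-1)^{n(i+i'+1)}=(-1)^n\,.
\end{equation}
By \eqref{eq:lim} and (D3), $\mathcal{H}(\T,\F)$ is the derived category of the homotopy pushout of
\[
\coprod_v\mathcal{P}\longleftarrow\coprod_hk[t]\longrightarrow\coprod_ek[t]\,.
\]
All three terms are semifree and the left functor is a semifree extension. So the ordinary pushout $\widetilde{\G}$ is a homotopy pushout. Its objects are the edges of $\T$. It is freely generated by a loop $t_e=\epsilon_hT_h$ for each edge $e=e_h$ and, for each vertex, by the entries of $B$ and $H$ and the $T_{ij}$ with $i<j$. Rename some of these generators by
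\[
B_{ij}=(-1)^{i-1}a_{ij}\quad(i<j),\qquad H_{ij}=(-1)^{i-1}a_{i,j+n}\quad(i>j),\qquad H_{ii}=(-1)^{i-1}s_h\,.
\]
Every arrow $a_{ij}$ of $\G_\T$ occurs exactly once. The equation for $B$ becomes \eqref{eq:da} for $1\leq i<j\leq n$. The $(i,j)$-entry of $\partial H=T$ reads
\begin{equation}\label{eq:dH}
(-1)^{i-1}dH_{ij}+\sum_{m>i}B_{im}H_{mj}+(-1)^n\sum_{m<j}H_{im}B_{mj}=T_{ij}\,.
\end{equation}
For $i\geq j$, the two sums combine to $\sum_{i<m<j+n}(-1)^{m-i}a_{im}a_{m,j+n}$. So for $i>j$, where $T_{ij}=0$, equation \eqref{eq:dH} is \eqref{eq:da} for $a_{i,j+n}$. For $i=j$ it says
\[
ds_h=\epsilon_ht_e+\omega_h\,.
\]

We now make three invertible changes of free generators.
\begin{itemize}
\item For $i<j$, replace $T_{ij}$ by $dH_{ij}$. By \eqref{eq:dH}, the two differ by a sign and by terms in $B$ and $H$.
\item For each edge $e$, choose a halfedge $h$ of $e$ and replace $t_e$ by $ds_h$.
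\item If $e$ has a second halfedge $h'$, replace $s_{h'}$ by $l_e=s_h-(-1)^ns_{h'}$. By \eqref{eq:eps}, we have $dl_e=\omega_h-(-1)^n\omega_{h'}$.
\end{itemize}
The $a_{ij}$ and the $l_e$ generate $\G_\T$. The remaining generators are the pairs $(H_{ij},dH_{ij})$ with $i<j$ and the pairs $(s_h,ds_h)$ for the chosen halfedges. By (D2), the inclusion $\G_\T\subset\widetilde{\G}$ is a quasi-equivalence. Thus $\mathcal{H}(\T,\F)\simeq\D(\widetilde{\G})\simeq\D(\G_\T)$. \qed

\section{Objects from curves}\label{sec:curves}

From now on $n\geq3$ and $R$ is arbitrary. This section recalls the definitions of \cite[\S\S 4, 5]{Chr21} for pure curves.

\subsection{Pure matching curves}

The sides of the $n$-gon around a vertex $v$ are numbered like the halfedges at $v$. There are two kinds of pure segments. The \emph{corner} $c_i$ cuts off the corner between sides $i$ and $i+1$. The \emph{radius} $r_i$ joins $v$ to side $i$.

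A pure matching curve $\gamma$ is an unoriented concatenation of such segments which passes through each side that it meets. Its ends, if any, lie at vertices of $\T$ or on $\partial{\bf S}\setminus M$. A closed curve is required not to be a multiple of a shorter one. The curve is \emph{finite} if it has finitely many segments.

We encode $\gamma$ as a map of graphs $I_\gamma\to\T$. The vertices of $I_\gamma$ are the segments. A corner $c_i$ has two halfedges, over the $i$-th and $(i+1)$-th halfedges, and a radius $r_i$ has one. The edges of $I_\gamma$ are the \emph{passages} of $\gamma$ through sides, an end on the boundary being an external edge.

Curves are considered up to homotopy in the complement of $M$ and of the vertices of $\T$. We draw them in minimal position. As usual, this means that no two lifts to the universal cover bound a bigon, or a half-bigon at a common endpoint or boundary component, compare \cite{FHS82}. There are three kinds of intersections.
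\begin{itemize}
\item $i^{\on{cr}}(\gamma,\gamma')$ counts the \emph{crossings from $\gamma$ to $\gamma'$}. These are the interior intersections at which both curves run along an edge of $\T$ and, looking away from the intersection along this edge, $\gamma$ lies to the right of $\gamma'$.
\item $i^{\on{bdry}}(\gamma,\gamma')$ counts the pairs of ends on the same component of $\partial{\bf S}\setminus M$ such that, looking into the surface, $\gamma$ lies to the right of $\gamma'$.
\item $i^{\on{sg}}(\gamma,\gamma')$ is the set of pairs $x$ of ends at the same vertex. We put $\deg x=-m$, where $m$ is the number of counterclockwise steps from $\gamma$ to $\gamma'$. If both curves leave through the same side, then $m=0$ if $\gamma$ leaves to the right of $\gamma'$, and $m=n$ otherwise.
\end{itemize}
For $\gamma=\gamma'$ we count ordered pairs of distinct branches. In \cite{Chr21}, the summands $V$ and $V[-n]$ of $\Delta$ are listed among the singular intersections.

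\subsection{The associated global sections}

For an $R$-module $Q$ and $L\in\N$, define objects of $\mathcal{V}^n$ by
\begin{align*}
S_i(Q)&=\big(Q;\ Y_j=\phi^*Q\text{ for }j\geq i,\ Y_j=0\text{ for }j<i\big)[1-i]\,,\\
C_i(L)&=\big(0;\ Y_i=L,\ Y_j=0\text{ for }j\neq i\big)[1-i]\qquad(i<n)\,,\\
C_n(L)&=\big(\phi_*L;\ \phi^*\phi_*L\xrightarrow{\text{counit}}L=\dots=L\big)\,.
\end{align*}
Then $\varrho_iS_i=\phi^*$ and $\varrho_{i+1}C_i=\on{id}$. Moreover $\varrho_iC_i=\on{id}$ for $i<n$, and $\varrho_nC_n=\Theta[n-1]$. All other $\varrho_j$ vanish on these objects.

We use the basic adjunctions of the local model \cite[\S 3]{Chr22}. The functor $C_i$ is fully faithful and right adjoint to $\varrho_{i+1}$. It is also left adjoint to $\varrho_i$, up to the autoequivalence $\Theta[n-1]$ if $i=n$. These facts can be read off from the towers, except for the last one when $i=n$, which expresses that $\phi^*$ is spherical. Consequently, for all $X\in\mathcal{V}^n$,
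\begin{equation}\label{eq:adj}
\begin{aligned}
\varrho_i&\colon\Mor(C_iL,X)\xrightarrow{\ \simeq\ }\Mor(\varrho_iC_iL,\varrho_iX)\,,\\
\varrho_{i+1}&\colon\Mor(X,C_iL)\xrightarrow{\ \simeq\ }\Mor(\varrho_{i+1}X,\varrho_{i+1}C_iL)\,.
\end{aligned}
\end{equation}

\begin{construction}\label{con:M}
A matching datum consists of a curve $\gamma$ and an object $L\in\N$, with $L=\phi^*Q$ if $\gamma$ contains a radius. A closed curve also carries a rank $a\geq 1$ and an automorphism $\mu$ of $L^{\oplus a}$, the monodromy. For an open curve $a=1$.

Put $X_\delta=C_i(L^{\oplus a})$ for a corner $\delta=c_i$, $X_\delta=S_i(Q)$ for a radius $\delta=r_i$, and $X_p=L^{\oplus a}$ for a passage $p$. For each halfedge $\delta\to p$ of $I_\gamma$ over $h$, fix an equivalence $\F(h)X_\delta\simeq X_p$. The conditions imposed on $L$ in \cite{Chr21} serve to provide these equivalences. If $L=\phi^*Q$, they are the evident ones, natural in $Q$, so that the construction commutes with $Q\otimes_R-$. If $\gamma$ is closed, they are $a$-fold sums of equivalences for $L$, and one of them is composed with $\mu^{\pm1}$. Now define
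\[
M_\gamma^L(x)=\bigoplus_{y\in\on{Exit}(I_\gamma)\text{ over }x}X_y\qquad\text{for }x\in\on{Exit}(\T)\,.
\]
The chosen equivalences make $M_\gamma^L$ a global section.
\end{construction}

In \cite[\S 4.2]{Chr21}, $M_\gamma^L$ is defined as a colimit of lax sections. Evaluating that colimit pointwise gives the formula above.

\section{Morphisms from intersections}\label{sec:homs}

\subsection{Intersections locally}

\begin{lemma}\label{lem:local}
Let $\delta,\delta'$ be segments at the same vertex, with associated objects $X,X'\in\mathcal{V}^n$ for arbitrary coefficients.
\begin{enumerate}[(a)]
\item If $\delta=\delta'=c_i$, then both $\varrho_i$ and $\varrho_{i+1}$ induce equivalences on $\Mor(X,X')$.
\item Let $\delta\neq\delta'$ both meet side $i$, and look into the polygon from this side. If $\delta$ lies to the right of $\delta'$, then $\varrho_i$ induces an equivalence on $\Mor(X,X')$. Otherwise $\Mor(X,X')=0$.
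\item If $\delta=r_i$ and $\delta'=r_j$, then $\Mor(X,X')\simeq V[-m]$, where $0\leq m<n$ and $m\equiv j-i$. For $i=j$, the map induced by $\varrho_i$ has fiber $V[-n]$.
\item In all other cases $\Mor(X,X')=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (a) and (d) are immediate from \eqref{eq:adj}.

For (b), the segments meeting side $i$ are $c_i,r_i,c_{i-1}$, from right to left. If $\delta$ lies to the right of $\delta'$, then $\delta=c_i$ or $\delta'=c_{i-1}$, and \eqref{eq:adj} applies with $\varrho_i$. Otherwise, since $n\geq3$, either $\delta=c_{i-1}$ and $\delta'$ misses side $i-1$, or $\delta'=c_i$ and $\delta$ misses side $i+1$. Then \eqref{eq:adj} gives zero.

For (c), note that $\phi^*R$ is the cofiber of $t\colon R[t][n-2]\to R[t]$. This gives a fiber sequence $Q'[1-n]\to\phi_*\phi^*Q'\to Q'$, split by the unit. Hence $\phi^*\colon V\to\Mor(\phi^*Q,\phi^*Q')$ has fiber $V[-n]$. Now ignore the shifts in $S_i$ and $S_j$. The tower of $S_j(Q')$ is right Kan extended from level $j$. So the morphism object between the two towers is $\Mor(\phi^*Q,\phi^*Q')$ if $i\leq j$, and $0$ if $i>j$. In the pullback $\mathcal{V}^n$ we obtain $V$ and $V[-n]$, respectively. The shifts contribute $[i-j]$.
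\end{proof}

\subsection{Intersections globally}

Let $\gamma,\gamma'$ be as in Theorem \ref{thm2}, and consider the graph
\[
Z=I_\gamma\times_\T I_{\gamma'}\,.
\]
Its vertices are the pairs of segments in the same polygon, and its edges are the pairs of passages through the same side. A vertex $(\delta,\delta')$ has one halfedge for each side met by both segments. So its valency is $2$ if $\delta=\delta'$ is a corner, and at most $1$ otherwise.

We call a component of $Z$ which contains an edge an \emph{overlap}. The overlaps are the maximal stretches shared by $\gamma$ and $\gamma'$. If an overlap is a finite path, each of its two ends is of one of the following kinds.
\begin{itemize}
\item A \emph{boundary} end is an external edge.
\item A \emph{singular} end is a vertex $(r_i,r_i)$.
\item A \emph{right} or \emph{left} end is a vertex $(\delta,\delta')$ with $\delta\neq\delta'$, at which $\gamma$ leaves the overlap to the right or to the left of $\gamma'$.
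\end{itemize}

If $\gamma\neq\gamma'$, every overlap is a finite path with at least one right or left end. Otherwise the curves would have a common infinite end or would coincide. If $\gamma=\gamma'$ is finite, the same holds for every overlap except the diagonal. Indeed, another exception would be a symmetry of the word of segments of $\gamma$. A reflection would exchange the two halfedges of a corner or of a passage, but these lie over different halfedges of $\T$. A rotation is excluded because $\gamma$ is not a multiple.

\begin{lemma}\label{lem:dictionary}
The intersections of $\gamma$ and $\gamma'$ correspond bijectively to the isolated vertices $(r_i,r_j)$ of $Z$ and the non-diagonal overlaps whose ends are not one right and one left. The correspondence for overlaps is given by the first two columns of Table \ref{tab}.
\end{lemma}

\begin{table}[ht]
\centering
\begin{tabular}{l|l|l}
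Ends of the overlap & Intersection & Contribution\\
\hline
right, right & crossing from $\gamma$ to $\gamma'$ & $W^{\oplus aa'}$\\
left, left & crossing from $\gamma'$ to $\gamma$ & $W[-1]^{\oplus aa'}$\\
right, left & none & $0$\\
boundary, right & boundary, from $\gamma$ to $\gamma'$ & $W$\\
boundary, left & boundary, from $\gamma'$ to $\gamma$ & $0$\\
singular, right & singular, of degree $0$ & $V$\\
singular, left & singular, of degree $-n$ & $V[-n]$
\end{tabular}
\caption{The overlaps other than the diagonal.}\label{tab}
\end{table}

\begin{proof}
In minimal position, two segments with no common side are disjoint away from the vertex. So every intersection other than a pair $(r_i,r_j)$ with $i\neq j$ lies on an overlap. Along an overlap the two branches run through a strip with no vertex of $\T$ in its interior. They therefore cross at most once, and not at all if one end is a boundary or singular end. In the latter case the other end shows which branch lies to the right.

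Otherwise, the branches cross exactly if their order across the strip differs at the two ends. One looks out of the two ends in opposite directions, so this happens exactly if both ends are right or both are left.
\end{proof}

\subsection{The proof of Theorem \ref{thm2} for finite \texorpdfstring{$\gamma'$}{curves}}

Write $X_y$ and $X'_{y'}$ for the objects of Construction \ref{con:M} attached to the two data. Morphism objects in a limit of $R$-linear $\infty$-categories are computed as limits. Since $\gamma'$ is finite, $\Mor(M_\gamma^L,M_{\gamma'}^{L'})$ is thus the limit over $x\in\on{Exit}(\T)$ of
\[
\Mor\big(M_\gamma^L(x),M_{\gamma'}^{L'}(x)\big)\simeq\prod_{(y,y')\in\on{Exit}(Z)\text{ over }x}\Mor(X_y,X'_{y'})\,.
\]
If $Z$ has a halfedge $(\delta,\delta')\to(p,p')$ over $h$, then $\F(h)$ maps the factor $(\delta,\delta')$ to the factor $(p,p')$. If there is no such halfedge at $(\delta,\delta')$, then $\F(h)$ annihilates $X_\delta$ or $X'_{\delta'}$, and hence this factor. By \eqref{eq:lim},
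\begin{equation}\label{eq:main}
\Mor(M_\gamma^L,M_{\gamma'}^{L'})\simeq\lim_{(y,y')\in\on{Exit}(Z)}\Mor(X_y,X'_{y'})\,.
\end{equation}
This limit is the product of the limits over the components of $Z$, which we now compute.

By Lemma \ref{lem:local}(c) and (d), an isolated vertex contributes $V[\deg x]$ if it is a singular intersection $x$, and zero otherwise.

Consider an overlap which is a finite path. Each edge carries $W^{\oplus aa'}$. By Lemma \ref{lem:local}(a), both maps out of each bivalent vertex are equivalences. The limit is therefore a pullback
\[
N_1\times_{W^{\oplus aa'}}N_2
\]
with one term $N_i$ for each end. By Lemma \ref{lem:local}(b) and (c):
\begin{itemize}
\item at a right or boundary end, $N_i\to W^{\oplus aa'}$ is an equivalence;
\item at a left end, $N_i=0$;
\item at a singular end, $N_i=V$ and the map to $W$ has fiber $V[-n]$.
\end{itemize}
Note that $a=a'=1$ if a boundary or singular end occurs. We obtain the last column of Table \ref{tab}. By Lemma \ref{lem:dictionary}, the components other than the diagonal contribute $N$ in total. This proves part (1) for finite $\gamma'$.

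For part (2) it remains to compute the limit $\Delta$ over the diagonal. If $\gamma$ is open, the above gives $W$, $V$ or $V\times_WV$, according to the number of singular ends. In the last case $f\mapsto f\otimes\on{id}$ is a section of the first projection, because Construction \ref{con:M} is natural in $Q$. The fiber of this projection is $V[-n]$, so $\Delta\simeq V\oplus V[-n]$.

If $\gamma$ is closed, all maps on the diagonal are equivalences. So $\Delta=\on{fib}(1-\Phi)$, where $\Phi$ is the automorphism of $\on{End}(L^{\oplus a})$ obtained by going once around $\gamma$. Over $k$ we have $\Theta[n-1]\simeq\sigma$ \cite[Prop.~5.7]{Chr22}. Each step from one halfedge to the next, through a corner or through an edge, thus applies $\on{id}$ or $\sigma$, up to the chosen identifications of objects.

If $n$ is even, then $\sigma=\on{id}$. If $n$ is odd, then $\sigma$ occurs exactly at the steps which preserve the parity of the number of the halfedge. The total number of steps is even, and so is the number of changes of parity. Hence $\sigma$ occurs an even number of times. In both cases, $\Phi$ is conjugation by the product of $\mu^{\pm1}$ and an automorphism of $L$, and the latter is a scalar. On homology,
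\[
\Phi=\on{Ad}(\mu^{\pm1})\otimes\on{id}\qquad\text{on}\quad\on{Mat}_a(k)\otimes H_*W\,.
\]
The centralizer of a Jordan block has dimension $a$. So the kernel and the cokernel of $1-\Phi$ are both isomorphic to $(H_*W)^{\oplus a}$. Since $k$ is a field, $\Delta\simeq(W\oplus W[-1])^{\oplus a}$. \qed

\subsection{Infinite curves}\label{sec:infinite}

\begin{proof}[Proof of Theorem \ref{thm2}(1) for infinite $\gamma'$]
Now $\Mor(X_y,-)$ need not commute with the sums defining $M_{\gamma'}^{L'}$, so we group the components of $Z$ into finitely many classes. The \emph{type} of a component is the pair of words of segments which $\gamma$ and $\gamma'$ spell along it, including its end vertices, up to reversing both words. Since the overlaps have bounded length, there are finitely many types. The components of one type are indexed by $U\times U'$, where $U$ and $U'$ are the sets of occurrences of the two words in $\gamma$ and $\gamma'$.

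Sort the pairs $(y,y')$ over $x\in\on{Exit}(\T)$ by the type of their component and by their position in it. This is a partition of a product set into finitely many rectangles. Any such partition splits $\Mor(\bigoplus X_y,\bigoplus X'_{y'})$ into a finite direct sum, as one sees by refining it to a grid. The functors $\F(h)$ respect these splittings, just as before. Moreover, $C_i$ and $S_i$ preserve direct sums.

Hence $\Mor(M_\gamma^L,M_{\gamma'}^{L'})$ is a finite direct sum over the types. The summand of a type is the limit computed above for a single component, with the coefficients $L,Q$ replaced by their $U$-fold sums and $L',Q'$ by their $U'$-fold sums. It vanishes unless the type is an intersection. In that case $U\times U'$ is finite, and we obtain one contribution for each of its elements.
\end{proof}

The proofs also give the answer when there are infinitely many intersections. For finite $\gamma'$, the sums in $N$ become products by \eqref{eq:main}. For infinite $\gamma'$ with bounded overlaps, each type of intersection contributes its term in $N$, with $W$ and $V$ replaced by $\Mor(L^{\oplus U},L'^{\oplus U'})$ and $\Mor_R(Q^{\oplus U},Q'^{\oplus U'})$.

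Finally, we show that the boundedness hypothesis cannot be dropped.

\begin{example}\label{ex:counter}
Let $n=3$, let $R=k$ be a field, and let ${\bf S}$ have two punctures. Let $\gamma$ be the closed pure curve around the first puncture, of rank $1$, with $L=\bigoplus_{\mathbb{Z}}k[t]$ and the shift of the summands as monodromy. Let $\gamma'$ be an infinite pure curve, with $L'=k[t]$, which goes back and forth between the punctures and winds $j$ times around the first one on its $j$-th visit. The two curves have no common infinite end. They are disjoint, since $\gamma$ can be drawn close to the puncture. So $N=0$.

Let $e$ be an edge on $\gamma$ and $E=M_{\gamma'}^{L'}(e)$. Use the first equivalence in \eqref{eq:adj} at every corner of $\gamma$. It identifies $\Mor(M_\gamma^L,M_{\gamma'}^{L'})$ with the fiber of
\[
\prod_{\mathbb{Z}}E\longrightarrow\prod_{\mathbb{Z}}E\,,\qquad(x_m)\longmapsto(x_m-\nu x_{m+1})\,.
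\]
Here $\nu$ moves the summand of a passage of $\gamma'$ forward by one turn around the puncture, and annihilates it if $\gamma'$ leaves earlier. Thus $H_0E$ is a direct sum of modules $k[\nu]/\nu^{b}$ with $b$ unbounded.

For each $m\geq0$, let $y_m$ generate a summand with $b>m$, choosing these summands distinct. Put $y_m=0$ for $m<0$. If $x_m-\nu x_{m+1}=y_m$ for all $m$, then
\[
x_0\equiv y_0+\nu y_1+\dots+\nu^ry_r\pmod{\nu^{r+1}H_0E}\qquad\text{for all }r\,.
\]
Then $x_0$ has nonzero components in infinitely many summands, which is impossible. The map is thus not surjective on $H_0$, and $\on{Ext}^1(M_\gamma^L,M_{\gamma'}^{L'})\neq0$.
\end{example}

\begin{thebibliography}{CHQ24}
\bibitem[ALP16]{ALP16} K.~Arnesen, R.~Laking, D.~Pauksztello, \emph{Morphisms between indecomposable complexes in the bounded derived category of a gentle algebra}, J.~Algebra 467 (2016).
\bibitem[CC26]{CC26} R.~Casals, M.~Christ, \emph{Categorical Lusztig cycles and weave schobers}, arXiv:2605.22440.
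\bibitem[Chr21]{Chr21} M.~Christ, \emph{Geometric models for the derived categories of Ginzburg algebras of $n$-angulated surfaces via local-to-global principles}, arXiv:2107.10091.
\bibitem[Chr22]{Chr22} M.~Christ, \emph{Ginzburg algebras of triangulated surfaces and perverse schobers}, Forum Math.~Sigma 10 (2022), e8.
\bibitem[CHQ23]{CHQ23} M.~Christ, F.~Haiden, Y.~Qiu, \emph{Perverse schobers, stability conditions and quadratic differentials I}, arXiv:2303.18249.
\bibitem[CHQ24]{CHQ24} M.~Christ, F.~Haiden, Y.~Qiu, \emph{Perverse schobers, stability conditions and quadratic differentials II: relative graded Brauer graph algebras}, arXiv:2407.00154.
\bibitem[CB89]{CB89} W.~Crawley-Boevey, \emph{Maps between representations of zero-relation algebras}, J.~Algebra 126 (1989).
\bibitem[DKSS]{DKSS} T.~Dyckerhoff, M.~Kapranov, V.~Schechtman, Y.~Soibelman, \emph{Spherical adjunctions of stable $\infty$-categories and the relative S-construction}, Math.~Z.~307 (2024).
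\bibitem[EN15]{EN15} T.~Ekholm, L.~Ng, \emph{Legendrian contact homology in the boundary of a subcritical Weinstein 4-manifold}, J.~Differential Geom.~101 (2015).
\bibitem[EL19]{EL19} T.~Etg\"u, Y.~Lekili, \emph{Fukaya categories of plumbings and multiplicative preprojective algebras}, Quantum Topol.~10 (2019).
\bibitem[FHS82]{FHS82} M.~Freedman, J.~Hass, P.~Scott, \emph{Closed geodesics on surfaces}, Bull.~London Math.~Soc.~14 (1982).
\bibitem[HA]{HA} J.~Lurie, \emph{Higher Algebra}, 2017.
\bibitem[Kar18]{Kar18} D.~Karabas, \emph{Microlocal sheaves on pinwheels}, arXiv:1810.09021.
\bibitem[KL21]{KL21} D.~Karabas, S.~Lee, \emph{Homotopy colimits of dg categories and Fukaya categories}, arXiv:2109.03411.
\bibitem[Kel94]{Kel94} B.~Keller, \emph{Deriving DG categories}, Ann.~Sci.~\'Ec.~Norm.~Sup\'er.~27 (1994).
\bibitem[Kra91]{Kra91} H.~Krause, \emph{Maps between tree and band modules}, J.~Algebra 137 (1991).
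\bibitem[OPS18]{OPS18} S.~Opper, P.-G.~Plamondon, S.~Schroll, \emph{A geometric model for the derived category of gentle algebras}, arXiv:1801.09659.
\bibitem[Sta83]{Sta83} J.~Stallings, \emph{Topology of finite graphs}, Invent.~Math.~71 (1983).
\bibitem[Tab05]{Tab05} G.~Tabuada, \emph{Une structure de cat\'egorie de mod\`eles de Quillen sur la cat\'egorie des dg-cat\'egories}, C.~R.~Math.~Acad.~Sci.~Paris 340 (2005).
\bibitem[To\"e07]{Toe07} B.~To\"en, \emph{The homotopy theory of dg-categories and derived Morita theory}, Invent.~Math.~167 (2007).
\end{thebibliography}

\end{document}
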